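\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\RR}{\mathbb R}

\begin{document}
\title[A maximum principle for leaves in random trees]{Large deviations for leaves in random trees by a maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the large deviation principle of Bryc, Minda and Sethuraman for Markov chains that count leaves in recursive and preferential attachment trees, and cherries in Yule trees. The logarithmic moment generating function is compared with the explicit pressure at a point where the two are farthest apart. No path large deviations, compactness arguments or singularity analysis are needed, and all slopes $\alpha>0$ are treated at once.
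\end{abstract}

\maketitle

\section{Introduction and results}

This article concerns a family of Markov chains that count the leaves, or the cherries, in several models of growing random trees. Bryc, Minda and Sethuraman \cite{BMS} proved a large deviation principle (LDP) for these chains and found the pressure in closed form. Our purpose is to prove their theorem by elementary calculus and the G\"artner--Ellis theorem. The tree models are recalled in Subsection \ref{Models}.

Fix $k_0\ge0$ and positive numbers $s_1,s_2,\dots$. Let $Z_1=k_0$, and let the chain move according to
\begin{equation}\label{chain}
\Pr(Z_{n+1}=Z_n\mid Z_n)=\frac{Z_n}{s_n},\qquad
\Pr(Z_{n+1}=Z_n+1\mid Z_n)=1-\frac{Z_n}{s_n}.
\end{equation}
We assume throughout that
\begin{equation}\label{hyp}
Z_n\le s_n\ \text{ a.s. for every } n,\qquad\text{and}\qquad \frac{s_n}{n}\to\alpha\in(0,\infty).
\end{equation}
The first condition says only that the numbers in \eqref{chain} are probabilities. (If $k_0=0$, the value of $s_1$ plays no role.)

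The proof in \cite{BMS}, for $\alpha>1$, has several stages. An LDP for the whole path is established by the Dupuis--Ellis method, and it shows that the pressure exists. Information on the zeros of the generating polynomials, together with a normal families argument, then gives a differential equation for the pressure, and a uniqueness argument identifies the solution. The sequences $s_n=n$ and $s_n=n/2$ are handled separately, by singularity analysis in the manner of \cite{FGP}.

The path approach was later extended to degree sequences by Choi and Sethuraman \cite{CS}. Franchini \cite{F17,F25} developed it for urns with general urn functions, using a change of measure and Varadhan's lemma, and also obtained a differential equation for the pressure. For $s_n=n$, where the law of $Z_n$ is Eulerian, sharp large deviations are proved in \cite{BBR}. Closest to the present work is the study by Dominici and Van Assche \cite{DVA} of polynomials satisfying a differential-difference equation. They use the interlacing of zeros to bound the difference between the logarithmic derivatives of consecutive polynomials. They then extract limits by compactness in Skorohod space and identify them through a Riccati or Abel equation. See \cite{HCD} for limit laws arising from such recurrences, and \cite{JKM} for the general relation between real zeros and large deviations of coefficients.

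Our starting point is the same as in \cite{BMS}. Write
\[
L_n(\la)=\log E\big[e^{\la Z_n}\big],\qquad u=e^\la,
\]
and let primes denote derivatives in $\la$. By \eqref{chain}, the conditional mean of $e^{\la Z_{n+1}}$ given $Z_n$ is $e^{\la Z_n}\big(u+(1-u)Z_n/s_n\big)$. Taking expectations,
\begin{equation}\label{rec}
e^{L_{n+1}-L_n}=u+\frac{1-u}{s_n}\,L_n'.
\end{equation}
If $L_n$ is to be close to $n\La$, then $\La$ should solve
\begin{equation}\label{ode}
e^{\La}=u+\frac{1-u}{\alpha}\,\La'.
\end{equation}

We do not pass to the limit in \eqref{rec}. Instead we take the explicit solution $\La$ of \eqref{ode} and estimate $L_n-n\La$ on an interval $[-K,K]$. At an interior extremum of this difference the derivatives of $L_n$ and $n\La$ agree, so the right sides of \eqref{rec} and \eqref{ode} nearly cancel. At the endpoints the factor $1-u$ has the favorable sign. As a result, the largest error grows by only $o(1)$ per step. This one estimate shows that the pressure exists and also identifies it.

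There is a single obstacle: an extremum at time $n+1$ gives information on $L_{n+1}'$, whereas \eqref{rec} contains $L_n'$. It is removed by the inequality $0\le L_{n+1}'-L_n'\le1$, which is an analogue of the interlacing bound in \cite{DVA}. We read it off from a partial fraction identity. The same identity reproves, in a few lines, that the generating polynomials have real zeros, a fact obtained in \cite{BMS} by an argument of B\'ona \cite{Bona}. Comparison at an extremum is itself a classical device for approximations to Hamilton--Jacobi equations \cite{CL,BS}. What we add is the observation that, with this inequality, it applies directly to \eqref{rec}.

The results are stated in Subsection \ref{Results}. Section \ref{PT1} contains the complete proof of the LDP. In Section \ref{PT2} we deduce the law of large numbers and the central limit theorem, and Section \ref{Remarks} closes with some comments.

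\subsection{Results}\label{Results}
Recall that real random variables $X_n$ satisfy the LDP with speed $n$ and good rate function $I:\RR\to[0,\infty]$ if the sets $\{I\le c\}$ are compact and, for all Borel sets $U$,
\[
-\inf_{U^\circ}I\le\liminf_{n\to\infty}\frac1n\log\Pr(X_n\in U)
\le\limsup_{n\to\infty}\frac1n\log\Pr(X_n\in U)\le-\inf_{\overline U}I.
\]
Define $\La(0)=0$ and
\begin{equation}\label{pressure}
\La(\la)=-\log\left(\frac{\alpha}{e^\la-1}\int_0^\la\Big(\frac{e^s-1}{e^\la-1}\Big)^{\alpha-1}ds\right)\qquad\text{for }\la\ne0.
\end{equation}

\begin{theorem}\label{LDP}
Under \eqref{hyp}, the pressure $\lim_{n}n^{-1}\log E[e^{\la Z_n}]$ exists for every $\la\in\RR$ and equals $\La(\la)$. The variables $Z_n/n$ satisfy the LDP with speed $n$ and good rate function
\[
I(x)=\sup_{\la\in\RR}\{\la x-\La(\la)\},
\]
and $I$ is strictly convex on the interval where it is finite.
\end{theorem}

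\begin{remark}
Theorem 1.1 of \cite{BMS} is the case $s_n\ge k_0+n-1$, $\alpha>1$. There \eqref{hyp} holds because $Z_n\le k_0+n-1$. The same bound covers the special sequence $s_n=n$ with $k_0\le1$. For the other special sequence, $s_n=n/2$ with $k_0=0$, we get $Z_n\le n/2$ by induction: either $Z_n=n/2$ and the chain stays put, or $Z_n\le(n-1)/2$.
\end{remark}

The other two limit theorems for $Z_n$ in \cite{BMS} follow in the same generality.

\begin{theorem}\label{CLT}
Under \eqref{hyp}, $Z_n/n\to\alpha/(\alpha+1)$ almost surely, and $(Z_n-E[Z_n])/\sqrt n$ converges in distribution to $N(0,\sigma^2)$, where
\[
\sigma^2=\frac{\alpha^2}{(\alpha+1)^2(\alpha+2)}.
\]
\end{theorem}

\subsection{Applications to random graph models}\label{Models}
The following examples are taken from \cite{BMS}, where their history is described.

\subsubsection{Preferential attachment graphs}
Each new vertex is joined to an old one, chosen with probability proportional to its degree plus $\beta$, where $\beta>-1$. The number of leaves is unchanged if a leaf is chosen, and rises by one otherwise. It thus follows \eqref{chain}, with $s_n$ equal to the total weight divided by $1+\beta$. Here $\alpha=(2+\beta)/(1+\beta)$.

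\subsubsection{Random recursive trees}
The leaves of uniform and plane oriented recursive trees correspond to $k_0=1$, with $s_n=n$ and $s_n=2n-1$ respectively. The pressures are
\[
\log\frac{e^\la-1}{\la}\qquad\text{and}\qquad\log\frac{(e^\la-1)^2}{2(e^\la-1-\la)}.
\]

\subsubsection{Yule trees}
At each step a uniformly chosen leaf splits in two. The number of cherries, that is, pairs of sibling leaves, follows \eqref{chain} with $k_0=0$ and $s_n=n/2$.

\section{Proof of Theorem \ref{LDP}}\label{PT1}

The theorem will follow from the G\"artner--Ellis theorem and the next statement.

\begin{proposition}\label{main}
For each $K>0$, we have $\max_{|\la|\le K}|L_n(\la)-n\La(\la)|=o(n)$.
\end{proposition}

We first verify the differential equation, and then bound $L_{n+1}'-L_n'$.

\begin{lemma}\label{Lode}
The function $\La$ is smooth on $\RR$ and satisfies \eqref{ode}.
\end{lemma}

\begin{proof}
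Let $y=e^{-\La}$. The substitution $t=(e^s-1)/(u-1)$ in \eqref{pressure} gives
\begin{equation}\label{y}
y(\la)=\int_0^1\frac{\alpha t^{\alpha-1}}{1+t(u-1)}\,dt,
\end{equation}
and this also holds at $\la=0$. The denominator is at least $\min\{1,u\}$, so $y$ is positive and smooth. Integrating by parts,
\[
y=\frac1u+(u-1)\int_0^1\frac{t^\alpha\,dt}{(1+t(u-1))^2}=\frac1u+\frac{1-u}{\alpha u}\,y'.
\]
Multiply by $u/y$ and use $y'/y=-\La'$ to obtain \eqref{ode}.
\end{proof}

\begin{lemma}\label{Lstep}
For every $n$, all zeros of the polynomial $p_n(u)=E[u^{Z_n-k_0}]$ lie in $(-\infty,0]$, and
\begin{equation}\label{step}
0\le L_{n+1}'(\la)-L_n'(\la)\le1\qquad\text{for all }\la\in\RR.
\end{equation}
\end{lemma}

\begin{proof}
We have $p_1=1$. Suppose that $p_n(u)=c\prod_{i=1}^d(u+a_i)$ with all $a_i\ge0$. Then $L_n'=k_0+\sum_i u/(u+a_i)$, and \eqref{rec} becomes
\[
\frac{p_{n+1}(u)}{p_n(u)}=uB(u),\qquad
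B(u)=\Big(1-\frac{k_0+d}{s_n}\Big)+\frac1{s_n}\Big(\frac{k_0}{u}+\sum_{i=1}^d\frac{1+a_i}{u+a_i}\Big).
\]
This is an identity of rational functions, so we may take $u$ complex. If $k_0=d=0$, then $B=1$. Otherwise $\operatorname{Im}B(u)$ has the sign opposite to that of $\operatorname{Im}u$. In either case $p_{n+1}$ has no zeros off the real line. It has no positive zeros, since its coefficients are probabilities. This completes the induction.

Since $k_0+d$ is the largest possible value of $Z_n$, the constant term of $B$ is nonnegative by \eqref{hyp}. Hence, term by term, $uB(u)$ is nondecreasing and $B(u)$ is nonincreasing for $u>0$. The two expressions
\[
L_{n+1}-L_n=\log\big(uB(u)\big)=\la+\log B(u)
\]
now give the two bounds in \eqref{step}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
Put $f_n=L_n-n\La$, and let $\|\cdot\|$ be the maximum norm on $[-K,K]$. Subtract \eqref{ode} from \eqref{rec} and multiply by $e^{-\La}$ to get
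\[
e^{f_{n+1}-f_n}-1=(1-u)e^{-\La}\Big(\frac{L_n'}{s_n}-\frac{\La'}{\alpha}\Big).
\]
Substituting $L_n'=f_{n+1}'+(n+1)\La'-(L_{n+1}'-L_n')$, we find
\begin{equation}\label{key}
e^{f_{n+1}-f_n}=1-\frac{e^{-\La}}{s_n}\,(u-1)f_{n+1}'+\delta_n,
\end{equation}
where
\begin{equation}\label{delta}
\delta_n=(1-u)e^{-\La}\left[\Big(\frac{n+1}{s_n}-\frac1\alpha\Big)\La'-\frac{L_{n+1}'-L_n'}{s_n}\right].
\end{equation}
By \eqref{hyp} and \eqref{step}, $\eps_n:=\|\delta_n\|\to0$.

Take $n$ large enough that $\eps_n<1$, and choose $\la\in[-K,K]$ with $|f_{n+1}(\la)|=\|f_{n+1}\|$. If $f_{n+1}(\la)\ge0$, then $\la$ maximizes $f_{n+1}$ on $[-K,K]$, and so
\[
(u-1)f_{n+1}'(\la)\ge0.
\]
Indeed, the derivative vanishes if $\la$ is interior, both factors are nonnegative if $\la=K$, and both are nonpositive if $\la=-K$. Thus \eqref{key} gives
\[
\|f_{n+1}\|=f_{n+1}(\la)\le f_n(\la)+\log(1+\eps_n).
\]
If $f_{n+1}(\la)<0$, then $\la$ minimizes $f_{n+1}$. In the same way $(u-1)f_{n+1}'(\la)\le0$, and \eqref{key} gives
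\[
\|f_{n+1}\|=-f_{n+1}(\la)\le-f_n(\la)-\log(1-\eps_n).
\]
In both cases,
\begin{equation}\label{growth}
\|f_{n+1}\|\le\|f_n\|-\log(1-\eps_n).
\end{equation}
Since $\eps_n\to0$, summing over $n$ yields $\|f_n\|=o(n)$.
\end{proof}

\begin{proof}[Conclusion of the proof of Theorem \ref{LDP}]
We use the G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ} in the following form. If $n^{-1}\log E[e^{n\la X_n}]$ converges for every real $\la$ to a finite, differentiable function, then $X_n$ satisfies the LDP with speed $n$, and the Legendre transform of that function is the good rate function. By Proposition \ref{main} and Lemma \ref{Lode}, this applies to $X_n=Z_n/n$ with limit $\La$.

It remains to check strict convexity. The function $\La$ is convex, being a limit of convex functions, so $\La(\la)=\sup_x\{\la x-I(x)\}$. Suppose $I$ were affine, with slope $\la$, on an interval $J$ of positive length. Every $x\in J$ would attain this supremum. Then the inequality $\La(\mu)\ge\mu x-I(x)$, valid for all $\mu$, would be an equality at $\mu=\la$. This forces $x=\La'(\la)$ for every $x\in J$, which is impossible.
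\end{proof}

\section{Proof of Theorem \ref{CLT}}\label{PT2}

Let $a=\alpha/(\alpha+1)$. Differentiating \eqref{y} gives $y'(0)=-a$ and $y''(0)=2\alpha/(\alpha+2)-a$. Hence
\[
\La'(0)=a,\qquad \La''(0)=a^2+a-\frac{2\alpha}{\alpha+2}=\sigma^2.
\]
Given $\eps>0$, choose $h>0$ with $\La(\pm h)\mp ah<\eps h$. By Markov's inequality and Proposition \ref{main},
\[
\Pr\big(\pm(Z_n-an)\ge\eps n\big)\le\exp\big\{L_n(\pm h)\mp ahn-\eps hn\big\}
\]
decays exponentially in $n$. The Borel--Cantelli lemma gives the law of large numbers.

For the central limit theorem we use the real zeros, an idea that goes back to Harper \cite{Harper}. By Lemma \ref{Lstep}, $L_n(\la)$ is an affine function plus at most $n-1$ terms $\log(e^\la+a_i)$ with $a_i\ge0$. The third derivative of such a term is $q(1-q)(1-2q)$, where $q=e^\la/(e^\la+a_i)\in[0,1]$. So $|L_n'''|\le n$, and Taylor's formula gives
\[
\left|\frac{L_n(h)+L_n(-h)}{nh^2}-\frac{L_n''(0)}{n}\right|\le\frac h3\qquad\text{for }h>0.
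\]
Letting $n\to\infty$ and then $h\to0$ shows that $L_n''(0)/n\to\La''(0)=\sigma^2$. Therefore, for each real $t$,
\[
\log E\big[e^{t(Z_n-E[Z_n])/\sqrt n}\big]=\frac{t^2L_n''(0)}{2n}+O\Big(\frac{|t|^3}{\sqrt n}\Big)\longrightarrow\frac{\sigma^2t^2}{2}.
\]
Convergence of the moment generating functions on $\RR$ to that of $N(0,\sigma^2)$ implies convergence in distribution. \qed

\section{Concluding remarks}\label{Remarks}

1. {\it Rate of convergence.} By \eqref{delta}, $\eps_n=O(|s_n/n-\alpha|+1/n)$. In the models of Subsection \ref{Models} we have $s_n=\alpha n+O(1)$. For them, \eqref{growth} shows that $L_n(\la)=n\La(\la)+O(\log n)$, uniformly for $\la$ in compact sets.

\medskip
2. {\it Paths.} The LDP for the interpolated path of the chain, Theorem 1.3 of \cite{BMS}, is the tool by which the pressure is shown to exist there. It also carries further information on how a deviation occurs. The argument above neither uses nor reproves it.

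\end{document}
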